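\documentclass[11pt]{amsart}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bD}{\mathbf D}
\newcommand{\mic}{\mathrm{mic}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
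\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ch}{SS}
\DeclareMathOperator{\aj}{aj}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}

\newcommand{\ThmA}{Assume $(n,g)\ne(2,2)$. Let $\cL\subset\M^s$ be a smooth connected conic Lagrangian which is closed in $\M$, meets $\M^\#$, and whose canonical bundle is a square. Let $c$ be the codimension of $h(\cL)$ in $\A$. Then there are a square root $\cK$ of the canonical bundle of $\cL\cap\M^\#$ and a Zariski open set $U\subset\A^\#$ meeting $h(\cL)$ such that
\[S(\cK)|_{\M^\vee_U}\cong V[-c],\]
where $V$ is a non-zero hyperholomorphic bundle on a closed hyperk\"ahler submanifold of $\M^\vee_U$ of complex codimension $2c$. If $c=0$, then $V$ extends to a BBB-bundle.}

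\newcommand{\ThmB}{For every conic Lagrangian multisection $\cL$, with arbitrary singularities, the mirror $\Lambda_\cL$ is a holomorphic direct summand of a BBB-bundle over a dense open subset of the Hitchin base.}

\newcommand{\ThmC}{A conic multisection $\cL$ is Lagrangian if and only if there are BBB-bundles $V_+$ and $V_-$ with
\[[\cL]=Z(V_+)-Z(V_-).\]}

\title{Mirrors of conic Lagrangians in the Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapustin and Witten predicted that the Fourier--Mukai transform of the Hitchin system takes complex Lagrangians to hyperholomorphic bundles on hyperk\"ahler submanifolds. For $\GL(n,\C)$ and $\SL(n,\C)$ we prove this, over a dense open subset of the Hitchin image, for every smooth closed $\C^*$-invariant spin Lagrangian of stable Higgs bundles which meets a smooth Hitchin fiber. Only rank two in genus two is excluded. For $\C^*$-invariant multisections with arbitrary singularities, we show that being Lagrangian is equivalent to being mirror to a difference of two hyperholomorphic bundles. The results apply to very stable upward flows of every type and to the zero velocity Lagrangians of Gothen, Oliveira and Pereira.
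\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\ge2$, and let $\M$ be a moduli space of semistable Higgs bundles of rank $n\ge2$ on $X$. Its stable locus $\M^s$ carries Hitchin's hyperk\"ahler metric, and the Hitchin map $h:\M\to\A$ is a proper Lagrangian fibration \cite{Hit87}. Over the locus $\A^\#$ of smooth spectral curves, the dual fibration is again a moduli space of Higgs bundles $\M^\vee$. A Fourier--Mukai transform $S$ takes sheaves on $\M^\#=h^{-1}(\A^\#)$ to the dual side.

Kapustin and Witten \cite{KW07} predicted that $S$ takes a BAA-brane, supported on a complex Lagrangian, to a BBB-brane, that is, a hyperholomorphic bundle on a hyperk\"ahler submanifold. The input of this prediction is algebraic, while the output involves the Hitchin metric, which is not known explicitly. It has been studied one family at a time: for real forms \cite{Hit16}, for branes coming from unramified covers \cite{FGOP21}, for Nahm branes \cite{FJ17}, and for the upward flows of very stable fixed points of type $(1,\ldots,1)$ \cite{HH22}. In each case a hyperholomorphic candidate is written down and then compared with the transform. Gothen, Oliveira and Pereira \cite{GOP26} attached a \emph{zero velocity Lagrangian} $\cL_\alpha$ to each component of the $\C^*$-fixed locus. In type $(1,\ldots,1)$ they computed its transform and conjectured that it is hyperholomorphic.

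We treat arbitrary $\C^*$-invariant Lagrangians, which we call \emph{conic}, and we produce the hyperholomorphic connection from the Lagrangian itself. To state the results, write $\M^\vee_U$ for the part of $\M^\vee$ over $U\subset\A$. A \emph{BBB-bundle} is a hyperholomorphic bundle $V$, defined on $\M^\vee$ outside a trianalytic subset of real codimension at least four, which is generically the transform of a sheaf that is finite over the base. The support cycle of that sheaf is denoted by $Z(V)$; see Definition \ref{def:BBB}. Our main result is the prediction for smooth conic branes.

\medskip
\noindent\textbf{Theorem \ref{thm:A}.} {\itshape\ThmA}
\medskip

The condition on the canonical bundle is the usual spin condition on an A-brane. The theorem covers the upward flows of very stable Higgs bundles of every type (Corollary \ref{cor:vs}).

Many natural Lagrangians are not closed, and their closures can be singular. A \emph{multisection} is an irreducible closed subvariety $\cL\subset\M$ which is generically finite and dominant over $\A$. Its mirror $\Lambda_\cL=S(\cO_\cL)$ is a vector bundle over a dense open subset of the base. The next two results hold for all $n,g\ge2$.

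\medskip
\noindent\textbf{Theorem \ref{thm:B}.} {\itshape\ThmB}

\medskip
\noindent\textbf{Theorem \ref{thm:C}.} {\itshape\ThmC}

The last equation says that $V_+$ and $V_-\oplus\Lambda_\cL$ have the same Jordan--H\"older factors on a general Hitchin fiber. The existence statements also hold for $\SL(n,\C)$, with mirror group $\PGL(n,\C)$. In particular, the conjecture of \cite{GOP26} holds after adding a direct summand, for fixed components of any type such that $\cL_\alpha$ dominates the base. We do not claim that the mirror of a singular Lagrangian is itself hyperholomorphic, and we do not treat Lagrangians which lie over the discriminant.

The proof has three steps. First we realize $\cL$ in the characteristic cycle of a Hodge module on the stack of vector bundles. For smooth $\cL$ we do this without creating other stable components, by combining deformation quantization \cite{BGKP16,LY21} with a version of Simpson's argument that rigid local systems are variations of Hodge structure \cite{Sim92}. Next we move the Hodge module to a power $X^m$ of the curve, by running the Fourier transforms of Drinfeld and Laumon \cite{Lau95} backwards. Finally we twist it by $E^{\boxtimes m}$, for $E\in\M^\vee$, and take cohomology. Twistor theory makes the result hyperholomorphic. The total cohomology is hard to identify, but its top degree depends only on the geometry of linear systems on spectral curves in codimension one, and there we can compute it.

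The last step is modelled on the geometric Rankin--Selberg method \cite{Lys02}. It extends the construction of the Dirac--Higgs bundle \cite{Hit16} in the twistor form proposed in \cite{Gai16,FH23}. The rank one counterpart of the whole picture is Schnell's study of holonomic modules on abelian varieties \cite{Sch15}.

The sections follow the order of the argument. Section \ref{prelim} fixes notation and states the results that we quote. Section \ref{quant} constructs the Hodge module and Section \ref{sym} moves it to $X^m$. Section \ref{top} computes the top direct image, and Section \ref{twistor} constructs the connection. The three theorems are proved in Section \ref{mirror}.

\section{Preliminaries}\label{prelim}

\subsection{The Hitchin system}

Let $K$ be the canonical bundle of $X$. Fix a point $c_0\in X$ and a square root of $K$, and put $\kappa=K^{(n-1)/2}$. Let $\M$ be the moduli space of semistable Higgs bundles of rank $n$ and degree $m$, and let $\M^\vee$ be that of stable Higgs bundles of rank $n$ and degree $0$. Both have dimension $2N$, where $N=n^2(g-1)+1$. We write $\Omega$ for their holomorphic symplectic forms. The Hitchin base is $\A=\bigoplus_{i=1}^nH^0(K^i)$.

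For $a\in\A^\#$, the spectral curve $\pi:X_a\to X$ has genus $N$ and canonical bundle $\pi^*K^n$, and $T_a\A=H^0(K_{X_a})$. The formula $E=\kappa\otimes\pi_*M$ identifies the fibers of $\M$ and $\M^\vee$ over $a$ with $\Pic^m(X_a)$ and $\Pic^0(X_a)$ \cite{BNR89}. Tensoring by $\cO(c_0)$ changes $m$ by $n$, so we may assume that
\[m\ge2N+3,\qquad\text{and we put}\quad k=m-N.\]

Let $\cC\to\A^\#$ be the universal spectral curve, $\cC^m$ its fiber power, and $\cC^{(m)}$ the quotient of $\cC^m$ by the symmetric group $\Sigma$. We have maps
\[T^*X^m\xleftarrow{\ \iota\ }\cC^m\xrightarrow{\ \rho\ }\cC^{(m)}\xrightarrow{\ \aj\ }\M^\#.\]
The Abel--Jacobi map $\aj$ is a $\mathbb P^k$-bundle. With a suitable normalization of $\Omega$,
\begin{equation}\label{eq:sov}
(\aj\circ\rho)^*\Omega=\iota^*\Omega_{T^*X^m}.
\end{equation}
This is separation of variables; see \cite{GNR01,DDX26}. It also follows from the proof of Proposition \ref{prop:chain} below.

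\subsection{The Fourier--Mukai transform}

Locally on $\M^\vee$ there is a universal Higgs bundle $\mathbb E$ with a trivialization of $\det\mathbb E_{c_0}$. These glue up to $n$-th roots of unity, so they define a flat gerbe, as in \cite{HH22}. Our sheaves on $\M^\vee$ are twisted by the $m$-th power of this gerbe. They are ordinary sheaves when $n$ divides $m$, and connections on them make sense in all cases.

Write $\mathbb E=\kappa\otimes\pi_*\mathbb M$ over $\A^\#$. Since $\mathbb M$ has degree zero, $\mathbb M^{\boxtimes m}$ descends along $\rho$ and $\aj$ to the Poincar\'e bundle $\mathcal P$ on $\M^\#\times_\A\M^\vee$. By our normalization, $\mathcal P$ does not change when $m$ is replaced by $m+n$. We set
\[S(\cK)=Rp_{2*}(p_1^*\cK\otimes\mathcal P).\]

A Hermitian holomorphic bundle on a hyperk\"ahler manifold is \emph{hyperholomorphic} if its curvature has type $(1,1)$ for $I$, $J$ and $K$. A closed subset is \emph{trianalytic} if it is analytic for all three structures. A proper trianalytic subset of $\M^\vee$ has real codimension at least four.

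\begin{deff}\label{def:BBB}
A \emph{BBB-bundle} is a hyperholomorphic bundle $V$ on the complement of a proper trianalytic subset of $\M^\vee$ with the following property. For some dense Zariski open $U\subset\A^\#$, it is defined on all of $\M^\vee_U$ and is isomorphic there to $S(\cK)$, where $\cK$ is coherent, flat over $U$, and has finite support over $U$. We let $Z(V)$ be the closure of the support cycle of $\cK$.
\end{deff}

\subsection{Hodge modules and twistor modules}

For a perverse sheaf or a holonomic $\cD$-module $F$, let $\Ch(F)$ be its characteristic variety and $\CC(F)$ its characteristic cycle. We write $\mult_\xi F$ for the multiplicity of this cycle at a covector $\xi$. Thus $\mult_\xi F=0$ means that $\xi\notin\Ch(F)$, and $\mult_\xi F=1$ means that $\xi$ is a smooth point of $\Ch(F)$ with coefficient one. This number is preserved by smooth pullback and by closed embeddings, so it is defined on smooth stacks.

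By a Hodge module we mean a polarizable pure complex Hodge module, and we use right $\cD$-modules. We need the following facts on a smooth variety $Z$; see \cite{Sai88,SS}.

\begin{itemize}
\item[(H1)] The intersection complex of a polarizable complex variation of Hodge structure underlies a Hodge module. So does every simple summand of the perverse sheaf of a Hodge module. On a simple perverse sheaf, the Hodge filtration is unique up to shift.
\item[(H2)] Hodge modules are stable under smooth pullback and satisfy the decomposition theorem for projective maps $q:Z\to Z'$. Such direct images are strict, so that $\gr q_+\cN=Rq_{2*}Lq_1^*\gr\cN$, where $T^*Z\xleftarrow{q_1}Z\times_{Z'}T^*Z'\xrightarrow{q_2}T^*Z'$.
\item[(H3)] The graded sheaf $\gr\cN$ on $T^*Z$ is Cohen--Macaulay, with cycle $\CC(\cN)$. The graded sheaf of the dual module is $R\mathcal Hom(\gr\cN,\omega_Z\otimes\cO_{T^*Z})[\dim Z]$.
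\end{itemize}

A semisimple perverse sheaf on a smooth stack is \emph{of Hodge type} if it underlies a Hodge module on a smooth atlas. By (H1) and (H2), this does not depend on the atlas. We also use two results of Sabbah and Mochizuki, in which $Z$ is smooth and projective.

\begin{itemize}
\item[(T1)] Specialization at $\lambda=1$ is an equivalence from polarizable purely imaginary wild twistor $\cD$-modules of weight zero to semisimple holonomic $\cD_Z$-modules \cite[Theorem 19.4.1]{Moc11}. These twistor modules are flat in $\lambda$, and are stable under smooth pullback and duality, compatibly with specialization \cite{Moc15}. Generically on its support, such a module is a harmonic bundle $(H,\theta)$, and its specialization at $\lambda\ne0$ is the connection $\nabla+\lambda^{-1}\theta+\lambda\theta^*$. On a good compactification, the irregular values of this connection are $\lambda^{-1}$ times those of $\theta$. Its local monodromy eigenvalues are $\exp(-2\pi i(\lambda^{-1}r-b-\lambda\bar r))$, where $r$ is a residue eigenvalue of $\theta$ and $b$ is a parabolic weight.
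\item[(T2)] Let $\cN$ be a polarized Hodge module and $H$ a harmonic bundle on $Z$. Let $\cN_\lambda$ be the specializations of the Rees module of $\cN$, and $H_\lambda$ the $\lambda$-connections of $H$. Their tensor product is a polarized twistor module, so the direct image theorem of \cite{Sab05,Moc07} applies to
\[\mathbb H^i_\lambda=\mathbb H^i(Z,\DR(\cN_\lambda\otimes H_\lambda)).\]
The dimension of $\mathbb H^i_\lambda$ is independent of $\lambda\in\C$, and hard Lefschetz gives $\mathbb H^{-i}_\lambda\cong\mathbb H^i_\lambda$. The polarization, the harmonic metric and the Lefschetz operator pair $\mathbb H^{-i}_\lambda$ sesquilinearly with $\mathbb H^{-i}_{-1/\bar\lambda}$. On the primitive part, after the standard normalization by a monomial in $\lambda$, this pairing is the identity matrix in some holomorphic frame over $\C$.
\end{itemize}

\section{From Lagrangians to Hodge modules}\label{quant}

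\subsection{Motivation}

Choose a finite type open substack of the stack of bundles which contains the underlying bundles of all semistable Higgs bundles of rank $n$ and degree $m$. After removing scalar automorphisms it is a quotient $[Y/G]$, with $Y$ smooth and quasi-projective and $G$ a projective linear group. Let $\mu:T^*Y\to\mathfrak g^*$ be the moment map. Then $\M$ is the good quotient of $\mu^{-1}(0)^{ss}$, and $\mu^{-1}(0)^s\to\M^s$ is a principal $G$-bundle. The characteristic cycle of an equivariant holonomic module $F$ on $Y$ therefore defines a cycle $\CC(F)|_{\M^s}$.

An irreducible conic Lagrangian in $\M^s$ comes from the conormal variety of an invariant subvariety of $Y$. The intersection complex of that subvariety will suffice for Theorems \ref{thm:B} and \ref{thm:C}. Its characteristic cycle may have further stable components, however, and for Theorem \ref{thm:A} we need a module without them.

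\begin{prop}\label{prop:quant}
Assume $(n,g)\ne(2,2)$. Let $\cL\subset\M^s$ be a smooth connected conic Lagrangian, closed in $\M$, whose canonical bundle is a square. Then there is a simple self-dual perverse sheaf $F$ of Hodge type on $[Y/G]$ with $\CC(F)|_{\M^s}=[\cL]$.
\end{prop}

We keep these hypotheses for the rest of the section. The Hitchin map on $\mu^{-1}(0)$ has fibers of dimension $\dim Y$, and $\mu^{-1}(0)$ is a complete intersection \cite{Gin01}. Spectral curves which split into pieces of degrees $n_1$ and $n_2$ have codimension $2n_1n_2(g-1)-1\ge3$ in $\A$. Higgs bundles with integral spectral curve are stable. Hence
\begin{equation}\label{eq:codim}
\mu^{-1}(0)\text{ is Cohen--Macaulay, and its non-stable locus has codimension}\ge3.
\end{equation}

\subsection{Quantization}

The canonical bundle of $[Y/G]$ has a square root, the Pfaffian \cite{LS97}. We use it to regard $\cD$-modules as modules over the ring $\cD_Y^{1/2}$ of operators on half-forms. Microlocalizing the Rees ring and performing Hamiltonian reduction gives a graded quantization $\cW$ of $\M^s$ over $\C[[\hbar]]$, with $\hbar$ of degree one. Formal adjoints give an anti-involution of $\cW$ which sends $\hbar$ to $-\hbar$ and is the identity modulo $\hbar$.

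A \emph{microlocal module} is a graded $\cW[\hbar^{-1}]$-module which admits a coherent graded lattice. Its cycle is the support cycle of the reduction of a lattice modulo $\hbar$. Microlocalization $F\mapsto F^\mic$ is an exact functor from coherent equivariant modules on $Y$ to microlocal modules. It is compatible with characteristic cycles and with duality.

\begin{lemma}\label{lem:quant}
The set of isomorphism classes of self-dual microlocal modules with cycle $[\cL]$ is finite and non-empty.
\end{lemma}

\begin{proof}
We recall the graded form of the classification in \cite{BGKP16,LY21}. Let $\mathcal J\subset\cW$ be the preimage of the ideal of $\cL$, and let $\cW_\cL$ be the completion of the algebra generated by $\hbar^{-1}\mathcal J$. In Darboux coordinates one sees that $\cW_\cL$ is a flat deformation of a ring of twisted differential operators on $\cL$. The anti-involution identifies that ring with $\cD^{1/2}_\cL$.

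A lattice whose reduction is a line bundle $\cK$ on $\cL$ is thus a $\cD_\cL^{1/2}$-module structure on $\cK$, together with a flat deformation to $\cW_\cL$. The module structure is a flat connection $\nabla$ on $\cK^2K_\cL^{-1}$. At order $j\ge1$, the obstruction to deforming and the ambiguity lie in the parts of degree $-j$ of
\[\Ext^i_{\cD^{1/2}_\cL}(\cK,\cK)=H^i_{dR}(\cL),\qquad i=2,1.\]
These parts vanish, because $\C^*$ acts trivially on de Rham cohomology. So such lattices correspond bijectively to graded pairs $(\cK,\nabla)$.

The dual lattice $\mathcal Ext^N_\cW(-,\cW)$ corresponds to $K_\cL\cK^{-1}$ with the dual connection. To see this, take formal Darboux coordinates $x_i,y_i$ fixed by the anti-involution, with $\cL=\{y=0\}$. The lattice has a generator killed by the $y_i$. The Koszul resolution gives such a generator for the dual, and their reductions pair to $dx_1\wedge\cdots\wedge dx_N$. Consequently the pair is self-dual, up to a shift of grading, exactly when $\cK^2K_\cL^{-1}$ has a flat trivialization. A square root of $K_\cL$ admits a linearization, unique up to shift, and invertible functions on $\cL$ are constant. So the self-dual pairs, up to shift, correspond to the square roots of $K_\cL$, which form a finite non-empty set.

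It remains to find such a lattice in any self-dual module with cycle $[\cL]$. Take the dual of an arbitrary lattice $\cF$. Its reduction embeds in $\mathcal Ext^N(\cF/\hbar,\cO)$, so it has no embedded components. Having multiplicity one, it is an $\cO_\cL$-module of rank one. It is then a $\cD^{1/2}_\cL$-module, and hence a line bundle.
\end{proof}

\subsection{Extension across the unstable locus}

For an equivariant vector bundle $\cV$ on $Y$, put
\[\bD(\cV)=(\cD_Y^{1/2}\otimes\cV)/(\cD_Y^{1/2}\otimes\cV)\mathfrak g.\]
Every coherent equivariant module is a quotient of some $\bD(\cV)$. Since $\mu$ is given by a regular sequence, $\gr\bD(\cV)$ is the pullback of $\cV$ to $\mu^{-1}(0)$. The next lemma uses ample line bundles in the manner of \cite{BPW16}.

\begin{lemma}\label{lem:ext}
Let $\cF$ be a microlocal module supported on $\cL$. Then $\cF$ is a quotient of some $\bD(\cV)^\mic$. For any $\cV$, the kernel of any map $\bD(\cV)^\mic\to\cF$ is the microlocalization of an equivariant submodule of $\bD(\cV)$.
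\end{lemma}

\begin{proof}
Let $\mathcal I$ be either a lattice of $\cF$, or the intersection of the kernel with the standard lattice of $\bD(\cV)^\mic$. Put $I=\mathcal I/\hbar$. Outside $\cL$, the sheaf $I$ is zero in the first case and is induced by $\cV$ in the second. Because $\cL$ is closed in $\M$, the pullback of $I$ extends to an equivariant coherent sheaf $\tilde I$ on $\mu^{-1}(0)^{ss}$ which is locally free near the strictly semistable locus.

Let $\Theta$ be a determinant line bundle on $[Y/G]$ which induces an ample bundle on $\M$. By \eqref{eq:codim},
\[H^1(\M^s,I\otimes\Theta^j)=H^1(\mu^{-1}(0)^{ss},\tilde I\otimes\Theta^j)^G.\]
The right side is the cohomology on $\M$ of a fixed coherent sheaf twisted by $\Theta^j$. Since $\M$ is projective over $\A$, it vanishes for $j\gg0$, and $I\otimes\Theta^j$ is then generated by finitely many homogeneous sections. The sheaf of maps from the standard lattice of $\bD(\Theta^{-j})^\mic$ to $\mathcal I$ is a complete flat deformation of $I\otimes\Theta^j$. The sections therefore lift to all orders in $\hbar$. Hence $\mathcal I[\hbar^{-1}]$ is a quotient of a finite sum of copies of $\bD(\Theta^{-j})^\mic$.

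This proves the first assertion. For the second, it now suffices to show that every map $\bD(\Theta^{-j})^\mic\to\bD(\cV)^\mic$ comes from a map of $\cD$-modules. By \eqref{eq:codim}, its symbol extends to $\mu^{-1}(0)$. Over an affine open subset of $Y$, lift the symbol to a section of $\Theta^j\otimes\bD(\cV)$ and subtract. This lowers the order. The process ends, since there are no symbols of negative degree on $\mu^{-1}(0)$. The resulting local sections are unique, so they glue to an invariant global section.
\end{proof}

Let $\mathcal S$ be the set of isomorphism classes of simple self-dual equivariant holonomic modules $F$ on $Y$ with $\CC(F)|_{\M^s}=[\cL]$. We do not yet assume that they are regular.

\begin{lemma}\label{lem:finite}
The set $\mathcal S$ is finite and non-empty.
\end{lemma}

\begin{proof}
Suppose that $F_1,F_2$ are simple and $F_1^\mic\cong F_2^\mic\cong\cF$, where $\cF$ has cycle $[\cL]$. Choose a surjection $\bD(\cV)\to F_1\oplus F_2$, and apply Lemma \ref{lem:ext} to its composite with the difference map $\cF\oplus\cF\to\cF$. We obtain a submodule of $F_1\oplus F_2$ whose microlocalization is the diagonal. It is different from $0$, $F_1$, $F_2$ and $F_1\oplus F_2$, so $F_1\cong F_2$. With Lemma \ref{lem:quant}, this proves finiteness.

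Now let $\cF$ be self-dual with cycle $[\cL]$. By Lemma \ref{lem:ext}, $\cF=(F')^\mic$ for some coherent equivariant module $F'$. Every component of the characteristic variety of the quotient of $F'$ by its maximal holonomic submodule has dimension greater than $\dim Y$, by the purity theorem \cite[Chapter 2]{Kas03}. That quotient therefore has zero microlocalization. So some simple holonomic constituent $F$ of $F'$ has $F^\mic\cong\cF$. By the first paragraph, $F$ is isomorphic to its dual.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Proposition \ref{prop:quant}]
Choose $F\in\mathcal S$ so that the sum of the coefficients of $\CC(F)$ on $T^*Y$ is minimal. Apply (T1) to the minimal extension of $F$ to a smooth projective compactification of $Y$. Let $F_\lambda$, for $\lambda\in\C^*$, be the restrictions to $Y$ of the specializations of the resulting twistor module.

By flatness, $\CC(F_\lambda)=\CC(F)$. By the full faithfulness in (T1), the self-duality of $F$ lifts to the twistor module. So does the isomorphism between the two pullbacks of $F$ to $G\times Y$. Thus each $F_\lambda$ is self-dual and equivariant. Exactly one simple constituent of $F_\lambda$ has $\cL$ in its characteristic cycle. Being unique, it is self-dual, so it lies in $\mathcal S$. By minimality it is all of $F_\lambda$.

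Lemma \ref{lem:finite} now shows that the $F_\lambda$ are mutually isomorphic for $\lambda$ in an uncountable subset of the unit circle. The finite sets of irregular values and of monodromy eigenvalues in (T1) are the same for all these $\lambda$. This forces the irregular values and the residue eigenvalues of $\theta$ to vanish. Hence $F$ is regular, and the harmonic bundle $(H,\theta)$ is tame with nilpotent residues.

For $|\lambda|=1$, the generic flat bundle of $F_\lambda$ is that of the purely imaginary harmonic bundle $(H,\lambda^{-1}\theta)$. By uniqueness of such harmonic structures, there is a unitary holomorphic automorphism $f$ of $H$ with $f\theta=t\theta f$, where $t$ is not a root of unity. The eigenvalues of $f$ are constant and its eigenbundles are orthogonal. The Higgs field multiplies eigenvalues by $t$. As in \cite[Lemma 4.1]{Sim92}, the eigenbundles make $H$ a polarized complex variation of Hodge structure. So $F$ is of Hodge type by (H1).
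\end{proof}

\section{Passage to the symmetric product}\label{sym}

In this section and the next two, $F$ is any simple self-dual perverse sheaf of Hodge type on $[Y/G]$ whose characteristic variety meets $\M^\#$. All $n,g\ge2$ are allowed.

\subsection{Fourier transforms}

Let $\cT$ be the stack of torsion sheaves of length $m$ on $X$. A covector at $T\in\cT$ is a map $T\to T\otimes K$. A point of $\cC^{(m)}$, that is, a divisor $D$ on a smooth spectral curve, defines a covector $\xi(D)$ at $\pi_*\cO_D$, namely multiplication by the tautological section.

We call $D$ \emph{transversal} if $\pi$ embeds it in $X$. It is then the graph of an element of $H^0(K|_{\pi(D)})$, so it is a point of $T^*X^{(m)}$. We write $X^{(m)}_\circ\subset X^{(m)}$ and $X^m_\circ\subset X^m$ for the loci of distinct points. On each spectral curve, divisors of degree at most four impose independent conditions on $|D|$, because $m\ge2N+3$. In particular a general member of $|D|$ lies over $X^{(m)}_\circ$.

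\begin{prop}\label{prop:chain}
There are a perverse sheaf $F_0$ on $\cT$ and a simple self-dual perverse sheaf $P_1$ of Hodge type on $X^{(m)}$ with the following properties.
\begin{enumerate}
\item The restriction of $P_1$ to $X^{(m)}_\circ$ is non-zero. Over $X_\circ^{(m)}$, the sheaf $F_0$ is the shifted pullback of $P_1$.
\item For every $D\in\cC^{(m)}$ we have $\mult_{\xi(D)}F_0=\mult_{\aj(D)}F$. If $D$ is transversal, this number also equals $\mult_DP_1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The stacks.} For $1\le i\le n$, put $A_i=K^{i-n}$, and consider exact sequences of coherent sheaves
\[0\to A_i\xrightarrow{s_i}V_i\to V_{i-1}\to0,\qquad\operatorname{rk}V_i=i.\]
Start with $\cT_0=\cT$. Let $\cX_i$ be the stack of such sequences with $V_{i-1}\in\cT_{i-1}$. Let $\cT_i$ be a finite type open substack of the stack of coherent sheaves which contains all the resulting $V_i$. The stack $\cX_i$ is smooth, with tangent space $\Ext^1(V_{i-1},V_i)$ and cotangent space $\Hom(V_i,V_{i-1}K)$. Covectors are pulled back from $\cT_i$ and from $\cT_{i-1}$ by composing with $V_i\to V_{i-1}$.

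\emph{The sheaves.} Put $E=\kappa\otimes V_n$. On the open substack of $\cX_n$ where $E\in[Y/G]$ and $H^1(V_n)=0$, the map to $[Y/G]$ is smooth with irreducible fibers. Let $F_n$ be the intermediate extension of the shifted pullback of $F$.

Suppose that $F_{i+1}$ has been defined, with $i\ge1$. On $\cT_i$, represent $R\Hom(A_i,V_i)$ by a map of vector bundles $u:B^0\to B^1$. Serre duality gives $\cX_{i+1}=[B^{0*}/B^{1*}]$. The pullback of $F_{i+1}$ to $B^{0*}$ is equivariant under dilations, since these are induced by scalar automorphisms of $V_i$. It is also equivariant under translations by $B^{1*}$, so its Fourier--Sato transform is supported on $\ker u\subset B^0$. The stack $\cX_i$ is the open subset of $\ker u$ where $A_i\to V_i$ is injective. Define $F_i$ by restricting the transform to $\cX_i$.

The transform preserves simple perverse sheaves and commutes with duality \cite{Bry86}. It also preserves Hodge type. Indeed, if the original sheaf is supported on the zero section, its transform is a smooth pullback. Otherwise the transform is, off the zero section, the pullback of a constituent of the projective Radon transform \cite[\S9]{Bry86}, and (H1) and (H2) apply. So each $F_i$ is zero or simple, self-dual and of Hodge type.

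\emph{The covectors.} Let $D\in\cC^{(m)}$. Put $V_n=\pi_*\cO(D)$, with its Higgs field $\Phi$ and its canonical section $s$. Define
\[V_i=V_n/\langle s,\Phi s,\ldots,\Phi^{n-i-1}s\rangle,\qquad s_i=\Phi^{n-i}s.\]
The maps $s_i$ are injective, because $s$ is generically a cyclic vector. The Higgs field induces covectors $\psi_i:V_i\to V_{i-1}K$. We have $H^1(V_n)=0$, and $\psi_n$ is the pullback of $\aj(D)$. We claim that
\begin{equation}\label{eq:step}
\mult_{\psi_i}F_i=\mult_{\psi_{i+1}}F_{i+1}.
\end{equation}
The Fourier--Sato transform acts on characteristic cycles by the Legendre isomorphism $T^*B^{0*}\cong T^*B^0$ \cite[\S7]{Bry86}. So we must check that this isomorphism takes $\psi_{i+1}$ to a covector which restricts to $\psi_i$ on $\cX_i$. Signs do not matter, since the cycles are conic. This is a closed condition on $D$, so we may assume that $D$ lies over $X_\circ^{(m)}$.

For transversal $D$, the vectors $s,\ldots,\Phi^{n-2}s$ are independent at every point, so $V_1,\ldots,V_n$ are vector bundles. The Legendre isomorphism can be computed with any resolution, and we use the Dolbeault one. Split $V_{i+1}=A_{i+1}\oplus V_i$ smoothly, with extension form $e$, and write $\psi_{i+1}=(s_i,\varphi)$. On a variation $(\beta,\dot e)$ of the Dolbeault operator of $V_i$ and of $e$, this covector takes the value $\int_X\tr(\varphi\beta+s_i\dot e)$. Its Legendre transform is therefore based at $(V_i,s_i)$, and is given by
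\[(\beta,\dot s)\longmapsto\int_X\tr(\varphi\beta-\dot s\,e),\qquad\text{where }\bar\partial\dot s+\beta s_i=0.\]
For $i\ge2$ we can arrange $\dot s=0$ by a gauge transformation. The integral is then the Serre pairing with $\varphi\bmod s_i=\psi_i$. For $i=1$, the holomorphicity of $\psi_2$ and Stokes' theorem turn the integral into the sum of the residues of $\varphi\dot s/s_1$. This is again the pairing with $\psi_1$, which proves \eqref{eq:step}.

\emph{Conclusion.} The locus in $\cX_1$ where $V_1$ is a line bundle is $X^{(m)}$. Let $P_1$ be the restriction of $F_1$ to it. For transversal $D$, the covector $\psi_1$ is the point $D\in T^*X^{(m)}$. Taking $D$ general over a point of $\Ch(F)\cap\M^\#$, we see that $P_1$ is non-zero on $X^{(m)}_\circ$.

Let $F_0$ be the intermediate extension to $\cT$ of the shifted pullback of $P_1|_{X_\circ^{(m)}}$. Its pullback to the vector bundle $\cX_1\to\cT$ is simple and agrees with $F_1$ on $X^{(m)}_\circ$, so it equals $F_1$. Finally, $V_0\cong\pi_*\cO_D$, and $\psi_1$ is the pullback of $\xi(D)$. This proves (2).
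\end{proof}

\subsection{Ordering the points}

Let $q:X^m\to X^{(m)}$ be the quotient map, and let $P$ be the intermediate extension of $q^*P_1|_{X^m_\circ}$. Choose a Hodge module $\cN_1$ on $P_1$. It induces a $\Sigma$-equivariant polarized Hodge module $\cN$ on $P$. Since $q$ is finite, $(q_+\cN)^\Sigma=\cN_1$. By (H1), $\cN$ is equivariantly self-dual up to a shift of the filtration.

A reduced divisor need not be transversal, as it may contain two points of one fiber of $\pi$. The next lemma controls $P$ at such divisors.

\begin{lemma}\label{lem:hyp}
Let $p\in\cC^m$ be such that $D=\rho(p)$ is reduced. If $\mult_{\aj(D)}F\le1$, then $\mult_{\iota(p)}P=\mult_{\aj(D)}F$.
\end{lemma}

\begin{proof}
Write $\cT=[R/\GL_m]$, where the smooth variety $R$ parametrizes torsion sheaves with a basis of global sections. A regular cocharacter of $\GL_m$ has fixed locus $X^m$ in $R$, and fixed locus $T^*X^m$ in $T^*R$. Since $D$ is reduced, $\iota(p)\in T^*R$ represents $\xi(D)$. We first show that
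\begin{equation}\label{eq:hyp}
\Ch(P)\subset\Ch(F_0)\cap T^*X^m\qquad\text{in }T^*R.
\end{equation}

Let $P'$ be the hyperbolic restriction \cite{Bra03} of $F_0$ to $X^m$. It agrees with $P$ on $X^m_\circ$, so the simple summands of $P$ are perverse constituents of $P'$, and $\Ch(P)\subset\Ch(P')$. Let $f$ be a regular function near $x\in X^m$ with $f(x)=0$ and $df_x\notin\Ch(F_0)$. Extend it to a $\C^*$-invariant function $\tilde f$ on an invariant affine open subset of $R$. The support of the vanishing cycles $\phi_{\tilde f}F_0$ is closed and invariant and misses $x$. It therefore misses the attracting set of $x$. Hyperbolic restriction commutes with the vanishing cycles of invariant functions \cite{Ric19}, so $(\phi_fP')_x=0$. Vanishing cycles detect the characteristic variety \cite[Proposition 8.6.4]{KS90}, and \eqref{eq:hyp} follows.

By Proposition \ref{prop:chain}, this settles the case of multiplicity zero. In the case of multiplicity one, $\Ch(F_0)$ is smooth at $\iota(p)$. Its fixed locus is then smooth and isotropic in $T^*X^m$, so it has dimension at most $m$. It contains the image under $\iota$ of the germ at $p$ of $(\aj\circ\rho)^{-1}\Ch(F)$. This germ is smooth of dimension $N+k=m$, and $\iota$ is an immersion at $p$, because $H^0(K_{X_a}(-D))=0$. So the two germs coincide. Their general point lies over $X^m_\circ$, where $P$ has multiplicity one by Proposition \ref{prop:chain}. Together with \eqref{eq:hyp}, this proves the lemma.
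\end{proof}

\section{The top direct image}\label{top}

Put $\cG=\gr\cN$, an equivariant sheaf on $T^*X^m$. Define
\[\cR=\bigl(\rho_*(L\iota^*\cG\otimes\kappa^{\boxtimes m})\bigr)^\Sigma,\qquad\cQ=R\aj_*\cR,\qquad\cK_F=\cH^k(\cQ).\]
The complex $\cR$ lies in degrees $\le0$. So $\cQ$ lies in degrees $\le k$, and $\cK_F=R^k\aj_*\cH^0(\cR)$. By \eqref{eq:sov}, the support of $\cQ$ is isotropic.

\begin{prop}\label{prop:top}
Let $O\subset\M^\#$ be the open set where $\mult F\le1$, and let $L=\Ch(F)\cap O$. Then $\cK_F|_O$ is a line bundle on $L$ whose square is $K_L$. In particular, $\cK_F$ is supported on $\Ch(F)$.
\end{prop}

\begin{proof}
Let $\cC'\subset\aj^{-1}(O)$ be the open set of divisors which are reduced or transversal.

\emph{Step 1: the complement of $\cC'$ has codimension at least two in every fiber of $\aj$.} A divisor in the complement contains both a divisor $2p$ and a degree two subdivisor of a fiber of $\pi$. Their least common multiple has degree $4$, $3$ or $2$, and it moves in at most $2$, $1$ or $0$ parameters respectively. It imposes independent conditions on the linear system, which proves the claim.

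\emph{Step 2: the cohomology of $\cR$ on $\cC'$.} In the Hilbert scheme of $m$ points of $T^*X$, the transversal subschemes form the open set $T^*X^{(m)}$, as observed in \cite{Gro96}. Let $H$ be its union with the open set of reduced subschemes. The two sets meet in $T^*X^{(m)}_\circ$. The sheaf $\gr\cN_1$ on the first set and the descent of $\cG$ to the second glue to a Cohen--Macaulay sheaf $\mathcal B$ on $H$. Let $j:\cC'\to H$ be the natural map, and let $\kappa^{(m)}$ be the descent of $\kappa^{\boxtimes m}$. Then
\[\cR|_{\cC'}\cong Lj^*\mathcal B\otimes\kappa^{(m)}.\]
On reduced divisors this is \'etale descent. On transversal divisors, $\rho$ is the base change of the flat map $q$, and the formula follows from (H2).

The map $j$ is an immersion of codimension $2m-(N+m)=k$, because $H^0(K_{X_a}(-D))=0$. Let $\nu$ be its normal bundle. Since $H$ is symplectic, $\det\nu=\omega_{\cC'}$.

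Put $\tilde L=\aj^{-1}(L)\cap\cC'$, which is smooth of dimension $m$. By Proposition \ref{prop:chain} and Lemma \ref{lem:hyp}, $\mathcal B$ vanishes at $j(D)$ for $D\notin\tilde L$. For $D\in\tilde L$, its cycle is smooth of multiplicity one at $j(D)$, and so it coincides locally with $j(\tilde L)$. A Cohen--Macaulay sheaf with such a cycle is a line bundle on its support. The Koszul complex of $j$ now shows that $\cR_0=\cH^0(\cR)|_{\cC'}$ is a line bundle on $\tilde L$, and that
\begin{equation}\label{eq:tor}
\cH^{-i}(\cR)|_{\cC'}\cong\cR_0\otimes\textstyle\bigwedge^i\nu^*.
\end{equation}

\emph{Step 3: duality.} The canonical bundle of a spectral curve is $\pi^*(K\kappa^2)$. Hence $\omega_{\cC^m}$ is equivariantly the pullback of $\omega_{X^m}\otimes(\kappa^2)^{\boxtimes m}$. By (H3) and the self-duality of $\cN$, the complex $L\iota^*\cG\otimes\kappa^{\boxtimes m}$ is equivariantly self-dual for $R\mathcal Hom(-,\omega_{\cC^m})[m]$. Duality for the finite map $\rho$ gives
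\[\cR\cong R\mathcal Hom(\cR,\omega_{\cC^{(m)}})[m].\]
Take $\cH^0$ on $\cC'$. Since $\tilde L$ has codimension $N=m-k$, equation \eqref{eq:tor} gives
\[\cR_0\cong\mathcal Ext^N(\cR_0\otimes\det\nu^*,\omega_{\cC'})\cong\cR_0^{-1}\otimes\omega_{\cC'}\otimes\omega_{\tilde L}.\]
The canonical bundle of $\M^\#$ is trivial, so this says that $\cR_0^2\cong\omega_{\aj}^2\otimes\aj^*K_L$.

By Step 1, the line bundle $\cR_0$ and this isomorphism extend to $\aj^{-1}(L)$. The extension of $\cR_0\otimes\omega_{\aj}^{-1}$ has degree zero on the fibers. It is therefore $\aj^*\cK$ for a line bundle $\cK$ on $L$, and $\cK^2\cong K_L$.

Thus $\cH^0(\cR)$ and $\omega_{\aj}\otimes\aj^*\cK$ agree on $\cC'$. Over $O$, both receive maps from a common coherent sheaf, with kernels and cokernels supported in relative dimension at most $k-2$. Such maps induce isomorphisms on $R^k\aj_*$. Hence $\cK_F|_O\cong R^k\aj_*(\omega_{\aj}\otimes\aj^*\cK)=\cK$.
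\end{proof}

\section{Hyperholomorphic bundles}\label{twistor}

The part $\M^\vee\times\C$ of the twistor space of $\M^\vee$ is the moduli space of stable $\lambda$-connections. Let $\mathbb E_\lambda$ be the local universal $\lambda$-connection, normalized at $c_0$ as before. The complexes
\begin{equation}\label{eq:tw}
R\Gamma\bigl(X^m,\DR(\cN_\lambda\otimes\mathbb E_\lambda^{\boxtimes m})\bigr)^\Sigma
\end{equation}
are the fibers of a twisted perfect complex on $\M^\vee\times\C$. This is the coherence of proper direct images, applied to a flat family of modules with good filtrations. Let $\mathbb V$ be the restriction of this complex to $\lambda=0$. Write $b^i(E)$ for the dimension of the $i$-th cohomology of its fiber at $E$.

\begin{lemma}\label{lem:FM}
Over $\A^\#$ we have $\mathbb V\cong S(\cQ)$.
\end{lemma}

\begin{proof}
At $\lambda=0$, the de Rham complex is the Koszul complex computing the derived tensor product, on $T^*X^m$, of $\cG$ with the spectral sheaf of $\mathbb E^{\boxtimes m}$. The sign of the Higgs field is immaterial, since $\cG$ is graded. The spectral sheaf is $\iota_*(\kappa\otimes\mathbb M)^{\boxtimes m}$. So $\mathbb V$ is the invariant part of the direct image of $L\iota^*\cG\otimes\kappa^{\boxtimes m}\otimes\mathbb M^{\boxtimes m}$ along $\cC^m\times_\A\M^\vee\to\M^\vee$. As $\mathbb M^{\boxtimes m}$ is the pullback of $\mathcal P$, the projection formula gives the result.
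\end{proof}

\begin{prop}\label{prop:hyper}
The sets $\{b^i\ge r\}$ are trianalytic. Let $B\subset\M^\vee$ be a locally closed hyperk\"ahler submanifold on which $b^i$ is locally constant and $b^j=0$ for all $j>i$, where $i\ge0$. Then the vector bundle $\cH^i(\mathbb V|_B)$ admits a hyperholomorphic metric.
\end{prop}

\begin{proof}
We apply (T2) with a $\Sigma$-invariant ample class, so that its conclusions hold for invariant parts. The Betti numbers of \eqref{eq:tw} are then independent of $\lambda$. The first assertion follows from semicontinuity in each complex structure.

By hard Lefschetz, $b^{-i}$ is also locally constant on $B$. The cohomology of \eqref{eq:tw} in degrees $\pm i$ therefore forms holomorphic vector bundles on $B\times\C$, compatibly with base change. The Lefschetz operator identifies the two, and we call the result $\cV$. The cohomology in degree $-i$ is entirely primitive, since $b^{i+2}=0$.

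Let $\tau(E,\lambda)=(E,-1/\bar\lambda)$ be the real structure of the twistor space. Over $\lambda\in\C^*$, the harmonic metric identifies the flat bundle $\mathbb E_\lambda$ with the Hermitian dual of $\mathbb E_{-1/\bar\lambda}$, holomorphically in $(E,\lambda)$. The pairing in (T2) is obtained from this identification and the fixed polarization of $\cN$ by cup product and integration. So it defines a holomorphic map
\[\cV\longrightarrow\tau^*\overline{\cV}^{\,*}\qquad\text{over }B\times\C^*.\]
By (T2) this map is an isomorphism. It glues the two sides to a holomorphic bundle on the whole twistor space of $B$, which is trivial on every twistor line and has a positive real structure there. By the Ward correspondence (see \cite{KV98}), such a bundle comes from a hyperholomorphic bundle on $B$. Its holomorphic structure for $I$ is that of $\cV|_{\lambda=0}=\cH^i(\mathbb V|_B)$.
\end{proof}

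\begin{cor}\label{cor:VF}
There is a BBB-bundle $V_F$ which is isomorphic to $S(\cK_F)$ over a dense open subset of $\A$.
\end{cor}

\begin{proof}
The support of $\cQ$ is isotropic, so it has dimension at most $N$. Over a dense open set $U$, all cohomology sheaves of $\cQ$ are therefore flat with finite support, and their transforms are vector bundles. By Lemma \ref{lem:FM}, on $\M^\vee_U$ we have $\cH^k(\mathbb V)=S(\cK_F)$, of some rank $r$, and $b^j=0$ for $j>k$. Apply Proposition \ref{prop:hyper} to the complement of the trianalytic set where $b^k>r$ or $b^j>0$ for some $j>k$.
\end{proof}

\section{The mirror}\label{mirror}

\subsection{Smooth Lagrangians}

\begin{theorem}\label{thm:A}
\ThmA
\end{theorem}

\begin{proof}
Take $F$ from Proposition \ref{prop:quant}. By Proposition \ref{prop:top}, $\cK=\cK_F$ is a square root of the canonical bundle of $\cL\cap\M^\#$. For $c=0$ the theorem is now Corollary \ref{cor:VF}.

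In general, recall that $\Omega$ pairs vertical tangent vectors perfectly with $T_a\A$. So an isotropic subvariety of $\M^\#$ whose fibers have dimension $c'$ has an image of dimension at most $N-c'$. Let $U\subset\A^\#$ be the open set over which the fibers of the support of $\cQ$ have dimension at most $c$. Its complement has dimension less than $N-c$, so $U$ meets $h(\cL)$. Over $U$, each $S(\cH^j(\cQ))$ lies in degrees $\le c$. By Lemma \ref{lem:FM}, $\mathbb V$ lies in degrees $\le k+c$ there, and
\begin{equation}\label{eq:corner}
\cH^{k+c}(\mathbb V)\cong\cH^c(S(\cK)).
\end{equation}

Shrink $U$ so that $T=h(\cL)\cap U$ is smooth and $\cL$ is smooth over $T$. The fibers of $\cL$ over $T$ have dimension $c$, and they are preserved by the Hamiltonian flows of the functions which vanish on $T$. Hence, \'etale locally on $T$, the Lagrangian is a disjoint union of translates of one abelian subscheme $J'$ of the relative Jacobian. On each fiber of each translate, $K_\cL$ is trivial, so $\cK$ is $2$-torsion.

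By Mukai's computation \cite{Muk81}, the transform of each piece is a line bundle in degree $c$. It is supported on the preimage of a $2$-torsion section under the smooth map $\M^\vee_T\to(J')^\vee$. Distinct torsion sections are disjoint. Hence $S(\cK)=V[-c]$, where $V$ is a non-zero vector bundle on a smooth closed subvariety $B\subset\M^\vee_U$ of codimension $2c$.

Top cohomology commutes with base change. So \eqref{eq:corner} shows that $B=\{b^{k+c}\ge1\}\cap\M_U^\vee$ and that $V=\cH^{k+c}(\mathbb V|_B)$. By Proposition \ref{prop:hyper}, $B$ is trianalytic. Being smooth, it is a hyperk\"ahler submanifold, and the same proposition shows that $V$ is hyperholomorphic.
\end{proof}

\begin{cor}\label{cor:vs}
Assume $(n,g)\ne(2,2)$, and let $\mathcal E\in\M^s$ be a very stable fixed point of any type. Then the mirror of its upward flow $W^+_{\mathcal E}$ is isomorphic to a BBB-bundle over a dense open subset of $\A$.
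\end{cor}

\begin{proof}
By \cite{HH22}, $W^+_{\mathcal E}$ is a closed conic Lagrangian which is isomorphic to an affine space and is finite over $\A$. So Theorem \ref{thm:A} applies with $c=0$. The line bundle $\cK$ becomes trivial after shrinking $U$.
\end{proof}

\subsection{Arbitrary multisections}

\begin{theorem}\label{thm:B}
\ThmB
\end{theorem}

\begin{proof}
The closure in $T^*Y$ of the preimage of $\cL\cap\M^s$ is the conormal variety of an irreducible invariant subvariety $Y_\cL\subset Y$. Let $F$ be the intersection complex of $Y_\cL$. It is simple, self-dual and of Hodge type. Its characteristic cycle contains this conormal variety with coefficient one. The other components are conormal to proper subvarieties of $Y_\cL$. By Proposition \ref{prop:top} and Corollary \ref{cor:VF},
\begin{equation}\label{eq:tri}
Z(V_F)=[\cL]+\sum_in_i[\cL_i],\qquad n_i\ge0,
\end{equation}
where the $\cL_i$ are conic Lagrangian multisections with $\dim Y_{\cL_i}<\dim Y_\cL$. Over a small enough open subset of $\A$, the $\cL_i$ are disjoint from $\cL$, and $\cK_F$ is trivial on $\cL$. There $\cO_\cL$ is a direct summand of $\cK_F$, so $\Lambda_\cL$ is a direct summand of $V_F$.
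\end{proof}

For the converse we use the first order description of Lagrangian sections, in the spirit of \cite{DM96}.

\begin{prop}\label{prop:conv}
If $V$ is a BBB-bundle, then every component of $Z(V)$ is Lagrangian.
\end{prop}

\begin{proof}
For a $(1,1)$-form $R$ on $\M^\vee$, define a $(0,2)$-form by $\delta R(u,v)=R(Ju,v)-R(Jv,u)$. Since $J$ is parallel, $\delta$ takes $\bar\partial$-exact forms to $\bar\partial$-exact forms. It kills forms of type $(1,1)$ for $J$, and in particular the curvature $R_V$.

Over a small ball $U$ around a general point of $\A$, the support of $Z(V)$ is a disjoint union of sections. Each section $\sigma$ gives a holomorphic direct summand of $V$, with projector $p$, whose determinant is a positive power of the line bundle $\mathcal P_\sigma$. The form $\tr(pR_V)$ represents the Dolbeault class of that determinant. So $\delta R_\sigma$ is $\bar\partial$-exact, where $R_\sigma$ is the curvature of a metric on $\mathcal P_\sigma$ which is flat along the fibers.

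Replacing $\sigma$ by $\sigma^{\otimes n}\otimes\pi^*\cO(-mc_0)$ multiplies the class of $R_\sigma$ by $n$. By \eqref{eq:sov}, it also multiplies $\sigma^*\Omega$ by $n$. So we may assume that $\sigma$ is a section of the relative Jacobian. This is the quotient of $T^*U$ by a lattice of closed forms, and their constant real combinations define a Lagrangian foliation. Let $\nabla\sigma$ be the vertical part of $d\sigma$ with respect to this foliation. Then
\[\sigma^*\Omega(w,w')=\Omega(w,\nabla_{w'}\sigma)-\Omega(w',\nabla_w\sigma).\]

Fix a fiber $A=\Pic^0(X_a)$ of $\M^\vee$, and let $\omega_0$ be the average of $\omega_I|_A$ under translations. The class of $\omega_I$ is proportional to that of the determinant line bundle \cite{Qui85}, so $\omega_0$ is a multiple of the principal polarization. The leaves of the foliation are the sections with constant unitary monodromy on the fibers of $\M^\vee$. Hence, for a $(1,0)$-vector $\tilde w$ over $w\in T_a\A$, the restriction of $R_\sigma(\tilde w,\cdot)$ to $A$ is a fixed non-zero multiple of $\omega_0(\nabla_w\sigma,\cdot)$.

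For an invariant $(0,1)$-vector field $u$ on $A$, let $w_u$ be the average of $dh(Ju)$. Then $\Omega(w_u,\cdot)$ is a fixed non-zero multiple of $\omega_0(u,\cdot)$ on $TA$, so $u\mapsto w_u$ is an isomorphism onto $T_a\A$. The average of $R_\sigma(Ju,v)$ is thus a fixed non-zero multiple of $\Omega(w_v,\nabla_{w_u}\sigma)$. Since $\delta R_\sigma|_A$ is $\bar\partial$-exact, its average vanishes. Therefore $\sigma^*\Omega=0$.
\end{proof}

\begin{theorem}\label{thm:C}
\ThmC
\end{theorem}

\begin{proof}
Suppose that $\cL$ is Lagrangian. By \eqref{eq:tri} and induction on $\dim Y_\cL$, the cycle $[\cL]$ is an integer combination of cycles of BBB-bundles. Collect the positive and the negative terms into direct sums $V_+$ and $V_-$. Conversely, the equation shows that $\cL$ is a component of $Z(V_+)$, and Proposition \ref{prop:conv} applies.
\end{proof}

\subsection{Fixed determinant and zero velocity Lagrangians}

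Let $\M_{\SL}\subset\M$ and $\M^\vee_{\SL}\subset\M^\vee$ be the loci with traceless Higgs field and with determinant $\cO(mc_0)$ and $\cO$ respectively. The mirror of $\M_{\SL}$ is the orbifold $\M^\vee_{\SL}/\Gamma$ of $\PGL(n,\C)$-Higgs bundles, where $\Gamma$ is the $n$-torsion subgroup of $\Pic^0(X)$.

\begin{cor}\label{cor:SL}
Theorems \ref{thm:A} and \ref{thm:B}, and the existence of $V_\pm$ in Theorem \ref{thm:C}, hold for conic Lagrangians in $\M_{\SL}$, with mirrors on $\M^\vee_{\SL}/\Gamma$.
\end{cor}

\begin{proof}
Section \ref{quant} applies without change to the stack of bundles with fixed determinant. In each case, construct $F$ on that stack and push it forward to $[Y/G]$. This replaces each component $\cL$ of its characteristic cycle by $\cL\times H^0(K)$.

The Fourier transforms of Section \ref{sym} take place over the stacks $\cT_i$, so they preserve the condition on determinants. Hence $\cN$ is supported on the fiber of $X^m\to\Pic^m(X)$ over $\cO(mc_0)$. It follows that the support of $\cG$ is invariant under translation by $H^0(K)$. The bounds on fiber dimensions used above therefore remain valid over the traceless part of $\A$. Top cohomology commutes with restriction, so the same proofs apply on the hyperk\"ahler submanifold $\M^\vee_{\SL}$.

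For $\gamma\in\Gamma$, trivialized at $c_0$, the flat bundle $\gamma^{\boxtimes m}$ is pulled back from $\Pic^m(X)$. It is thus canonically trivial near the support of $\cN$. So the complex \eqref{eq:tw} and its pairings are $\Gamma$-equivariant. The same trivializations define the descent of $\mathcal P$ to $\M_{\SL}\times_\A(\M^\vee_{\SL}/\Gamma)$. Hence the bundles, their connections and their identifications with transforms all descend.
\end{proof}

The closure of a zero velocity Lagrangian $\cL_\alpha$ is a conic Lagrangian in $\M_{\SL}$ \cite[\S3]{GOP26}. Corollary \ref{cor:SL} therefore gives the following statement. In type $(1,\ldots,1)$, the mirror in question is the bundle $\Lambda^0_\alpha$ of \cite[\S6]{GOP26}.

\begin{cor}
Let $\cL_\alpha$ be a zero velocity Lagrangian of any type which dominates the Hitchin base. Over a dense open subset of the base, its mirror is a holomorphic direct summand of a BBB-bundle, and $[\overline{\cL_\alpha}]=Z(V_+)-Z(V_-)$ for two BBB-bundles $V_\pm$. If the closure satisfies the hypotheses of Theorem \ref{thm:A}, then the mirror is itself hyperholomorphic over such a subset.
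\end{cor}

\end{document}
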